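\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,round}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BS}[1]{\boldsymbol{#1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cov}{\operatorname{Cov}}

\title{A short proof of the decay of inverse covariance operators of nonstationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the covariance operator of a multivariate time series is bounded and bounded away from zero, and that its blocks decay like $|t-\tau|^{-\kappa}$ with $\kappa>1$. Krampe and Subba Rao showed that the blocks of its inverse decay like $(\log|t-\tau|/|t-\tau|)^{\kappa-1}$, with a constant that is free of the dimension of the series. We prove this in about a page, using one diagonal change of scale and the Cauchy--Schwarz inequality. The same argument covers every set of time points, and it gives the optimal rate $|t-\tau|^{-\kappa}$. That rate is known from Jaffard's theorem and its quantitative versions, none of which we use. As applications we bound the autoregressive coefficients, obtain a Baxter-type inequality, and show that local stationarity passes to the inverse.
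\end{abstract}

\section{Introduction}

Conditional relationships between random variables are read from the inverse of their covariance matrix. For a time series this inverse is an infinite matrix, and it determines the linear predictors, the partial covariances and the associated graphical model. Under stationarity the Fourier transform reduces it to a matrix-valued function. Without stationarity one has to work with the infinite matrix itself, and the first question is how fast its entries decrease away from the diagonal.

Let $\{X_t;t\in\Z\}$ be a $p$-dimensional time series with mean zero. Write $C_{t,\tau}=\cov[X_t,X_\tau]$, $\BS C=(C_{t,\tau};t,\tau\in\Z)$ and $\BS D=\BS C^{-1}$. The main result of \citet{KSR}, their Theorem~2.1, concerns operators $\BS C$ with spectrum in a compact subset of $(0,\infty)$ and $\|C_{t,\tau}\|_2\le K|t-\tau|^{-\kappa}$ for $t\ne\tau$, where $\kappa>1$. It states that
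\begin{equation}\label{eq:KSR}
\|D_{t,\tau}\|_2\le \cK\,\zeta(t-\tau)^{\kappa-1},\qquad
\zeta(j)=\frac{v(\log v(j))}{v(j)},\quad v(\cdot)=\max(1,|\cdot|),
\end{equation}
where $\cK$ does not depend on $p$. It also gives this bound for the inverse of the one-sided matrix $(C_{t,\tau};t,\tau\le T)$. The purpose of this paper is to give a simpler proof of both statements.

Earlier proofs follow one of three routes.
\begin{itemize}
\item[(a)] \emph{Banding.} \citet{KSR} extend the bound of \citet{DMS} for inverses of band matrices to block matrices, and combine it with block inversion and a Neumann series; see \citet{DZ} for related univariate results. The block inversion can be skipped, since the direct banding argument sketched at the start of their proof already yields \eqref{eq:KSR}. One still needs a polynomial approximation of $1/x$, a truncation and perturbation estimate, and a bandwidth tuned to each lag.
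\item[(b)] \emph{Matrix algebras.} For scalar matrices, \citet{Jaf} proved that the inverse keeps the full exponent $\kappa$; operator-valued entries go back to \citet{Bas90,Bas97}. The shortest proofs of this kind that we know are those of \citet{Sun} and, for operator entries, \citet{KB}. They show that the decaying matrices form an algebra, prove an interpolation inequality for the square of a matrix, and then pass to high powers.
\item[(c)] \emph{Localisation.} \citet{SS} and \citet{FS} use cut-off functions and commutator estimates to obtain polynomial bounds on the constant, a question studied earlier by \citet{GK}. \citet{Merz} carries this method over to operator entries.
\end{itemize}

Our proof needs no band matrices, no powers of $\BS C$ and no iteration. It rests on the idea of \citet{CT}: if conjugation by a weight changes an operator only slightly, then the conjugated inverse is still bounded. On a lattice the change is usually estimated by row and column sums, as in \citet{Aiz}. Versions for polynomial decay appear in \citet{KPST}, with a smaller exponent for the inverse, and in \citet{Bols}, for operators that decay faster than every power. What we add is the weight
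\begin{equation}\label{eq:weight}
w_s=\left(\frac{L+|s-\tau|}{L+|s-t|}\right)^{\kappa/2},
\end{equation}
which has one centre at each index of the block to be estimated, and for which no part of the exponent is lost. We have not seen it used for this purpose. We stress that the contribution is the proof: the rate $|t-\tau|^{-\kappa}$ is already available from (b) and (c).

Section~\ref{sec:decay} states the decay theorem and applies it to autoregressive coefficients. Section~\ref{sec:LS} applies it to locally stationary series. The proofs are collected in the Appendix. The proof of the main theorem is all of Appendix~\ref{app:main} and relies on no result from the papers above.

\section{Decay of the inverse covariance}\label{sec:decay}

\subsection{Notation and assumptions}

For a nonempty set $\T\subseteq\Z$, let $\ell_{2,p}(\T)$ be the Hilbert space of square summable sequences $(x_s;s\in\T)$ with $x_s\in\R^p$. The symbol $\|\cdot\|_2$ denotes the Euclidean or Hilbert norm of a vector, and the induced norm of a matrix or operator. Operators are printed in bold and their $p\times p$ blocks in ordinary type. The norm of a block never exceeds the norm of the operator.

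\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] There are constants $0<\lambda_{\inf}\le\lambda_{\sup}<\infty$ such that $\lambda_{\inf}\le\langle x,\BS Cx\rangle\le\lambda_{\sup}$ for every unit vector $x\in\ell_{2,p}(\Z)$.
\item[(ii)] There are constants $\kappa>1$ and $0<K<\infty$ such that $\|C_{t,\tau}\|_2\le K|t-\tau|^{-\kappa}$ whenever $t\neq\tau$.
\end{itemize}
\end{assumption}

This is Assumption~2.1 of \citet{KSR}. Put $\BS C_\T=(C_{t,\tau};t,\tau\in\T)$. Extending vectors by zero shows that the symmetric operator $\BS C_\T$ also satisfies (i). It therefore has a bounded inverse, and
\begin{equation}\label{eq:lower}
\|\BS C_\T x\|_2\ge\lambda_{\inf}\|x\|_2\qquad\text{for all }x\in\ell_{2,p}(\T).
\end{equation}
The letter $\cK$ stands for a constant, not always the same one, that is determined by $K$, $\kappa$, $\lambda_{\inf}$ and $\lambda_{\sup}$.

\subsection{The inverse covariance}

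The following theorem treats two-sided, one-sided and finite stretches of the series together.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds. There is an integer $L\ge1$, depending only on $\kappa$ and $K/\lambda_{\inf}$, such that for every $\T\subseteq\Z$ and all $t,\tau\in\T$
\begin{equation}\label{eq:main}
\big\|[\BS C_\T^{-1}]_{t,\tau}\big\|_2\le\frac{2}{\lambda_{\inf}}\left(1+\frac{|t-\tau|}{L}\right)^{-\kappa}.
\end{equation}
\end{theorem}
\begin{proof}
Conjugation by the weight \eqref{eq:weight} moves $\BS C_\T$ by at most $\lambda_{\inf}/2$ in norm, while it multiplies block $(t,\tau)$ of the inverse by $(1+|t-\tau|/L)^\kappa$. The complete argument is in Appendix~\ref{app:main}.
\end{proof}

Since $L+|j|\ge v(j)$ and $v(j)^{-\kappa}\le v(j)^{1-\kappa}\le\zeta(j)^{\kappa-1}$, the theorem gives
\begin{equation}\label{eq:implies}
\big\|[\BS C_\T^{-1}]_{t,\tau}\big\|_2\le\cK\,v(t-\tau)^{-\kappa}\le\cK\,\zeta(t-\tau)^{\kappa-1},
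\qquad \cK=2L^\kappa/\lambda_{\inf}.
\end{equation}
The choices $\T=\Z$ and $\T=\{s\in\Z;s\le T\}$ are the two assertions of Theorem~2.1 in \citet{KSR}, for every $\kappa>1$. The constant involves neither $p$ nor $T$.

\begin{remark}[Why two centres]
The natural candidate for a proof of \eqref{eq:main} is the weight $(L+|s-\tau|)^\kappa$. However, it cancels all the decay in column $\tau$ of $\BS C$, and the conjugated column need not be square summable. In \eqref{eq:weight} each centre carries half of the exponent. What is left to control is the sequence $j^{-\kappa/2}$, which is square summable exactly when $\kappa>1$.
\end{remark}

\begin{remark}[The constant]
The integer $L$ is specified by \eqref{eq:eta} below. The numbers $m_j$ defined there satisfy $m_j\le\min(1,\kappa j/L)$. Splitting the first sum at $j=L$ gives $\eta(L)=O(L^{-\min(1,\kappa-1)})$ for $\kappa\ne2$, and $\eta(L)=O(L^{-1}\log L)$ for $\kappa=2$. Hence for $\kappa\neq2$ the constant in \eqref{eq:implies} is at most
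\[
c_\kappa\,\lambda_{\inf}^{-1}\max(1,K/\lambda_{\inf})^{\kappa/\min(1,\kappa-1)},
\]
with $c_\kappa$ depending only on $\kappa$. The same power is obtained for scalar matrices in \citet[Theorem~5.1]{SS}.
\end{remark}

\citet{KSR} ask whether their rate can be improved. The next example shows that the exponent in \eqref{eq:main} is the best possible, even for stationary series.

\begin{example}
Let $p=1$, $A_{t,t}=0$ and $A_{t,\tau}=c|t-\tau|^{-\kappa}$ for $t\neq\tau$, where $0<2c\sum_{j\ge1}j^{-\kappa}<1$. Then $\|\BS A\|_2<1$, so $\BS C=\BS I-\BS A$ is a stationary covariance satisfying Assumption~\ref{ass}. Every term of $\BS D=\sum_{k\ge0}\BS A^k$ has nonnegative entries, so $D_{t,\tau}\ge c|t-\tau|^{-\kappa}$ for $t\ne\tau$.
\end{example}

\subsection{Autoregressive coefficients and Baxter's inequality}

Write the linear projections of $X_T$ on its infinite past and on its $d$ most recent values as
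\[
\sum_{j=1}^\infty\Phi_{T,j}X_{T-j}\qquad\text{and}\qquad\sum_{j=1}^d\Phi_{T,d,j}X_{T-j}.
\]
Because Theorem~\ref{thm:main} includes finite sets $\T$, the two can be compared through the normal equations, in the manner of \citet{Bax}.

\begin{corollary}\label{cor:baxter}
Suppose Assumption~\ref{ass} holds. Then $\|\Phi_{T,j}\|_2\le\cK j^{-\kappa}$ for all $T\in\Z$ and $j\ge1$. Moreover, for $1\le j\le d$,
\[
\|\Phi_{T,d,j}-\Phi_{T,j}\|_2\le\cK\,d^{-\kappa}(d+1-j)^{1-\kappa},
\qquad
\sum_{j=1}^d\|\Phi_{T,d,j}-\Phi_{T,j}\|_2\le\cK\,d^{1-\kappa}.
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:baxter}.
\end{proof}

The corresponding bounds in Theorem~2.2 of \citet{KSR} are $\cK\zeta(d)^{\kappa-3/2}\zeta(d-j)^{\kappa-3/2}$ for $\kappa>3/2$, and $\cK\zeta(d)^{\kappa-3/2}$ for $\kappa>5/2$. Both follow from the corollary.

\section{Locally stationary series}\label{sec:LS}

We now consider a sequence of covariance operators $\BS C^{(N)}$ that can be approximated locally by stationary ones. The conditions below are implied by Assumption~3.1 of \citet{KSR}, who take $\kappa>3$.

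\begin{assumption}\label{ass:LS}
For all $N\ge N_0$, the operators $\BS C^{(N)}$ satisfy Assumption~\ref{ass} with common constants and $\kappa>2$. There are matrix functions $C_r(u)=C_{-r}(u)^\top$, $r\in\Z$, $u\in\R$, such that
\begin{gather*}
\|C_r(u)\|_2\le Kv(r)^{-\kappa},\qquad
\|C_r(u)-C_r(u')\|_2\le K|u-u'|\,v(r)^{-\kappa},\\
\|C^{(N)}_{t,\tau}-C_{t-\tau}(t/N)\|_2\le KN^{-1}v(t-\tau)^{1-\kappa}.
\end{gather*}
\end{assumption}

Let $\BS C(u)=(C_{t-\tau}(u);t,\tau\in\Z)$ and $\BS D^{(N)}=(\BS C^{(N)})^{-1}$.

\begin{corollary}\label{cor:LS}
Suppose Assumption~\ref{ass:LS} holds. Then each $\BS C(u)$ satisfies Assumption~\ref{ass} with the same constants. Its inverse $\BS D(u)=(D_{t-\tau}(u);t,\tau\in\Z)$ obeys
\begin{align}
\|D_r(u)-D_r(u')\|_2&\le\cK|u-u'|\,v(r)^{-\kappa},\label{eq:LS1}\\
\|D^{(N)}_{t,\tau}-D_{t-\tau}(t/N)\|_2&\le\cK\,v(t-\tau)^{1-\kappa}\min\{N^{-1},v(t-\tau)^{-1}\},\qquad N\ge N_0.\label{eq:LS2}
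\end{align}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:LS}.
\end{proof}

Thus the inverse is locally stationary with the same exponents as the covariance. This contains Theorems~3.1 and~3.4 of \citet{KSR}. For the two inequalities we follow their argument, with \eqref{eq:main} in place of \eqref{eq:KSR}.

\begin{thebibliography}{99}

\bibitem[Aizenman(1994)]{Aiz}
Aizenman, M. (1994). Localization at weak disorder: some elementary bounds. \emph{Rev. Math. Phys.} 6, 1163--1182.

\bibitem[Baskakov(1990)]{Bas90}
Baskakov, A.~G. (1990). Wiener's theorem and the asymptotic estimates of the elements of inverse matrices. \emph{Funct. Anal. Appl.} 24, 222--224.

\bibitem[Baskakov(1997)]{Bas97}
Baskakov, A.~G. (1997). Estimates for the entries of inverse matrices and the spectral analysis of linear operators. \emph{Izv. Math.} 61, 1113--1135.

\bibitem[Baxter(1962)]{Bax}
Baxter, G. (1962). An asymptotic result for the finite predictor. \emph{Math. Scand.} 10, 137--144.

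\bibitem[Bols(2026)]{Bols}
Bols, A. (2026). Localization dichotomy for Hall insulators on the lattice. arXiv:2610.08278.

\bibitem[Combes and Thomas(1973)]{CT}
Combes, J.~M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 251--270.

\bibitem[Demko et~al.(1984)]{DMS}
Demko, S., Moss, W.~F. and Smith, P.~W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.

\bibitem[Ding and Zhou(2023)]{DZ}
Ding, X. and Zhou, Z. (2023). Autoregressive approximations to nonstationary time series with inference and applications. \emph{Ann. Statist.} 51, 1207--1231.

\bibitem[Fang and Shin(2020)]{FS}
Fang, Q. and Shin, C.~E. (2020). Norm-controlled inversion of Banach algebras of infinite matrices. \emph{C. R. Math.} 358, 407--414.

\bibitem[Gr\"ochenig and Klotz(2014)]{GK}
Gr\"ochenig, K. and Klotz, A. (2014). Norm-controlled inversion in smooth Banach algebras, II. \emph{Math. Nachr.} 287, 917--937.

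\bibitem[Jaffard(1990)]{Jaf}
Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7, 461--476.

\bibitem[Kerner et~al.(2024)]{KPST}
Kerner, J., Post, O., Sabri, M. and T\"aufer, M. (2024). The curious spectra and dynamics of non-locally finite crystals. arXiv:2411.14965.

\bibitem[K\"ohldorfer and Balazs(2025)]{KB}
K\"ohldorfer, L. and Balazs, P. (2025). On the inverse-closedness of operator-valued matrices with polynomial off-diagonal decay. arXiv:2501.09603.

\bibitem[Krampe and Subba~Rao(2024)]{KSR}
Krampe, J. and Subba Rao, S. (2024). Inverse covariance operators of multivariate nonstationary time series. \emph{Bernoulli} 30(2), doi:10.3150/23-BEJ1628. Numbering refers to the arXiv version, first posted in February 2022.

\bibitem[Merz(2026)]{Merz}
Merz, K. (2026). A H\"ormander spectral multiplier theorem for fractional Hardy operators. arXiv:2610.31532.

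\bibitem[Shin and Sun(2019)]{SS}
Shin, C.~E. and Sun, Q. (2019). Polynomial control on stability, inversion and powers of matrices on simple graphs. \emph{J. Funct. Anal.} 276, 148--182.

\bibitem[Sun(2005)]{Sun}
Sun, Q. (2005). Wiener's lemma for infinite matrices with polynomial off-diagonal decay. \emph{C. R. Acad. Sci. Paris, Ser. I} 340, 567--570.

\end{thebibliography}

\appendix

\section{Proofs of results in Section~\ref{sec:decay}}

\subsection{The decay theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For integers $L,j\ge1$ define
\begin{equation}\label{eq:eta}
m_j=1-(1+j/L)^{-\kappa}\in(0,1),\qquad
\eta(L)=2^\kappa\Big(\sum_{j\ge1}m_j\,j^{-\kappa}+\sum_{j\ge L}j^{-\kappa}\Big).
\end{equation}
Since $\kappa>1$, dominated convergence gives $\eta(L)\to0$ as $L\to\infty$. Let $L$ be the least integer with $K\eta(L)\le\lambda_{\inf}/2$.

Fix $t,\tau\in\T$, and for $s\in\T$ put
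\[
a_s=L+|s-\tau|,\qquad b_s=L+|s-t|,\qquad w_s=(a_s/b_s)^{\kappa/2}.
\]
As $w_s$ is bounded above and away from zero, $\BS W=\operatorname{diag}(w_sI_p)$ is bounded and has a bounded inverse. The operator $\BS E=\BS W\BS C_\T\BS W^{-1}-\BS C_\T$ has blocks $E_{s,r}=(w_s/w_r-1)C_{s,r}$, which vanish for $s=r$. We show that $\|\BS E\|_2\le\lambda_{\inf}/2$.

Let $s\ne r$, and write $j=|s-r|$ and $q=w_s/w_r$. From $a_s\le a_r+j$ and $b_r\le b_s+j$ we get
\[
\max(q,1)\le(1+j/a_r)^{\kappa/2}(1+j/b_s)^{\kappa/2}\le(1+j/L)^\kappa .
\]
Exchanging $s$ and $r$ gives $1/q\le(1+j/L)^\kappa$ as well. Hence
\[
|q-1|=\{1-\min(q,1/q)\}\max(q,1)\le m_j(1+j/a_r)^{\kappa/2}(1+j/b_s)^{\kappa/2}.
\]
Multiplying by $\|C_{s,r}\|_2\le Kj^{-\kappa}$ yields
\[
\|E_{s,r}\|_2\le K\sqrt{f_{s,r}\,g_{s,r}},\qquad
f_{s,r}=m_j\Big(\frac1j+\frac1{a_r}\Big)^\kappa,\quad
g_{s,r}=m_j\Big(\frac1j+\frac1{b_s}\Big)^\kappa .
\]
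By convexity, $f_{s,r}\le2^{\kappa-1}(m_jj^{-\kappa}+a_r^{-\kappa})$. As $r$ varies with $s$ fixed, $j$ and $a_r$ take each integer value at most twice, and $a_r\ge L$. Therefore $\sum_{r:r\ne s}f_{s,r}\le\eta(L)$ for every $s$. In the same way $\sum_{s:s\ne r}g_{s,r}\le\eta(L)$ for every $r$. For unit vectors $x,y\in\ell_{2,p}(\T)$, the Cauchy--Schwarz inequality now gives
\[
|\langle x,\BS Ey\rangle|\le
K\Big(\sum_{s\ne r}f_{s,r}\|x_s\|_2^2\Big)^{1/2}\Big(\sum_{s\ne r}g_{s,r}\|y_r\|_2^2\Big)^{1/2}
\le K\eta(L)\le\frac{\lambda_{\inf}}2 .
\]

Thus $\|\BS E\|_2\le\lambda_{\inf}/2$, and by \eqref{eq:lower} we have $\|\BS W\BS C_\T\BS W^{-1}x\|_2\ge\frac12\lambda_{\inf}\|x\|_2$ for all $x$. The inverse $\BS W\BS C_\T^{-1}\BS W^{-1}$ therefore has norm at most $2/\lambda_{\inf}$. So does its $(t,\tau)$ block, which equals
\[
\frac{w_t}{w_\tau}\,[\BS C_\T^{-1}]_{t,\tau}=\Big(1+\frac{|t-\tau|}L\Big)^{\kappa}[\BS C_\T^{-1}]_{t,\tau}.
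\]
This is \eqref{eq:main}.
\end{proof}

\subsection{The autoregressive coefficients}\label{app:baxter}

The two corollaries use the following standard inequality. For $\alpha>1$,
\begin{equation}\label{eq:conv}
\sum_{s\in\Z}v(t-s)^{-\alpha}v(s-\tau)^{-\alpha}\le2^{\alpha+1}\Big(\sum_{s\in\Z}v(s)^{-\alpha}\Big)v(t-\tau)^{-\alpha}.
\end{equation}
It holds because at least one of $v(t-s)$ and $v(s-\tau)$ is no smaller than $v(t-\tau)/2$.

\begin{proof}[Proof of Corollary~\ref{cor:baxter}]
Let $\BS G=\BS C_\T^{-1}$ with $\T=\{s\in\Z;s\le T\}$. By \eqref{eq:implies} the series $\sum_{s\le T}G_{T,s}X_s$ converges in mean square. Since $\BS G\BS C_\T=\BS I$, it is uncorrelated with $X_r$ for all $r<T$. Hence $\Phi_{T,j}=-G_{T,T}^{-1}G_{T,T-j}$. The spectrum of $\BS G$ is bounded below by $1/\lambda_{\sup}$, so $\|G_{T,T}^{-1}\|_2\le\lambda_{\sup}$. The first assertion now follows from \eqref{eq:implies}.

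Both prediction errors are uncorrelated with $X_{T-1},\dots,X_{T-d}$. Subtracting the two sets of normal equations gives
\[
\sum_{j=1}^d(\Phi_{T,d,j}-\Phi_{T,j})C_{T-j,T-k}=\sum_{i>d}\Phi_{T,i}C_{T-i,T-k},\qquad1\le k\le d .
\]
Let $\BS H$ be the inverse of $\BS C_{\{T-d,\dots,T-1\}}$. Solving this system, and then using \eqref{eq:implies} and \eqref{eq:conv}, we obtain
\[
\|\Phi_{T,d,j}-\Phi_{T,j}\|_2
=\Big\|\sum_{i>d}\sum_{k=1}^d\Phi_{T,i}C_{T-i,T-k}H_{T-k,T-j}\Big\|_2
\le\cK\sum_{i>d}i^{-\kappa}(i-j)^{-\kappa}.
\]
Bounding $i^{-\kappa}$ by $d^{-\kappa}$ and summing over $i$ gives the bound for each $j$. Summing first over $j$ and then over $i$ gives the bound for the sum.
\end{proof}

\section{Proof of the result in Section~\ref{sec:LS}}\label{app:LS}

\begin{proof}[Proof of Corollary~\ref{cor:LS}]
The operator $\BS C(u)$ is bounded because $\sum_r\|C_r(u)\|_2<\infty$. With $t_N=\lfloor uN\rfloor$, Assumption~\ref{ass:LS} gives $C^{(N)}_{t_N+s,t_N+r}\to C_{s-r}(u)$ as $N\to\infty$, for fixed $s$ and $r$. So for a finitely supported unit vector $x$, the number $\langle x,\BS C(u)x\rangle$ is a limit of numbers in $[\lambda_{\inf},\lambda_{\sup}]$. By density, $\BS C(u)$ satisfies Assumption~\ref{ass}(i), and (ii) holds by hypothesis. Thus \eqref{eq:implies} applies to both $\BS D(u)$ and $\BS D^{(N)}$.

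Inequality \eqref{eq:LS1} follows from the identity
\[
\BS D(u)-\BS D(u')=\BS D(u)\{\BS C(u')-\BS C(u)\}\BS D(u')
\]
and two applications of \eqref{eq:conv} with $\alpha=\kappa$.

For \eqref{eq:LS2}, fix $t$ and set $u=t/N$. Inserting $C_{s-r}(s/N)$ shows that
\[
\|C_{s-r}(u)-C^{(N)}_{s,r}\|_2\le\frac KN\big\{|t-s|\,v(s-r)^{-\kappa}+v(s-r)^{1-\kappa}\big\}
\le\frac{2K}N\,v(t-s)\,v(s-r)^{1-\kappa}.
\]
Since $\BS D^{(N)}-\BS D(u)=\BS D^{(N)}\{\BS C(u)-\BS C^{(N)}\}\BS D(u)$, inequality \eqref{eq:conv} with $\alpha=\kappa-1>1$ yields
\[
\|D^{(N)}_{t,\tau}-D_{t-\tau}(u)\|_2\le\frac{\cK}N\sum_{s,r\in\Z}\{v(t-s)\,v(s-r)\,v(r-\tau)\}^{1-\kappa}
\le\frac{\cK}N\,v(t-\tau)^{1-\kappa}.
\]
The left side is also at most $\cK v(t-\tau)^{-\kappa}$, by \eqref{eq:implies} applied to each term. The two bounds together give \eqref{eq:LS2}.
\end{proof}

\end{document}
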